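\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\Rat}{\mathit{Rat}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{On right amenable semigroups of rational maps:\\ a direct proof of a theorem of Cabrera and Makienko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabrera and Makienko proved that, for a non-exceptional semigroup of rational maps, right amenability, a common measure of maximal entropy and the absence of free subsemigroups are equivalent. We give a short proof of their full theorem from textbook holomorphic dynamics. The proof also shows that the maps sharing the measure of a non-exceptional map form a finitely generated semigroup.
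\end{abstract}

\section{Introduction and statements}

We consider subsemigroups of $\Rat$, the semigroup of non-constant rational maps of the Riemann sphere $\Cb$ under composition. The Day--von Neumann problem asks whether free subgroups are the only obstruction to the amenability of a group. Its analogue for right amenable subsemigroups of $\Rat$ was raised by Cabrera and Makienko in \cite{CM1}. They settled it in \cite{CM2}, following work of Pakovich \cite{PakAmen} and of Bell, Huang, Peng and Tucker \cite{BHPT}. Our aim is a simpler proof.

A map $R\in\Rat$ is \textit{exceptional} if it has degree one, or is conjugate to $z^{\pm d}$, to a Chebyshev polynomial $\pm T_d$, or to a Latt\`es map. A semigroup is \textit{non-exceptional} if at least one of its elements is not exceptional. For $\deg R\geq 2$, let $\mu_R$ be the measure of maximal entropy of $R$. The semigroup $E(R)$ consists of the maps $g$ of degree at least $2$ with $\mu_g=\mu_R$, together with the M\"obius maps preserving $\mu_R$.

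\begin{theorem}\label{th.main}
For a non-exceptional semigroup $S\subset \Rat$, the following conditions are equivalent.
\begin{enumerate}
\item $S$ is right amenable.
\item $S\subset E(R)$ for some $R\in S$.
\item $S$ has no free subsemigroup of rank $2$.
\end{enumerate}
When $S$ is finitely generated, they are equivalent to
\begin{enumerate}
\item[4.] $S$ has subexponential growth.
\end{enumerate}
Whether or not $S$ is finitely generated, (1)--(3) are equivalent to
\begin{enumerate}
\item[5.] $S$ lies in a finitely generated semigroup of subexponential growth.
\end{enumerate}
The larger semigroup in (5) can be taken inside $\Rat$.
\end{theorem}

This is theorem 1 of \cite{CM2}, except that (5) is treated there only when $S$ is isomorphic to a non-exceptional polynomial semigroup. All the consequences of (2) will come from the next statement, by counting.

\begin{theorem}\label{th.cyclic}
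If $R$ is non-exceptional, then there is a finite set $F\subset E(R)$ such that
$$E(R)=\{f\circ R^j: f\in F,\ j\geq 0\}.$$
\end{theorem}

In particular $E(R)$ is finitely generated, which settles Open question 1 of \cite{CM2} for non-exceptional maps. Theorem \ref{th.cyclic} is known for polynomials \cite{SS,AH}. Its analogues for the maps commuting with $R$, and with some iterate of $R$, are due to Pakovich \cite{PakFin} and Beaumont \cite{BeaCent}, respectively. We have not found it stated for $E(R)$ in general.

\medskip

\textbf{Remark}. The proof in \cite{CM2} assembles several substantial results:
\begin{itemize}
\item the Tits alternative of \cite{BHPT}, which rests on Moriwaki heights, the arithmetic Hodge index theorem of Yuan and Zhang, and theorems of Levin \cite{Levin} and Ye \cite{Ye};
\item the Levin--Przytycki relations \cite{LP};
\item the descriptions of amenable polynomial semigroups \cite{PakAmen} and of polynomials with a common Julia set \cite{AH};
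\item a reduction of amenability to countable, and then to finitely generated, semigroups.
\end{itemize}
Beaumont \cite{BeaTits} later streamlined the ping-pong part of \cite{BHPT}, still using heights. None of these results is assumed here. We use only the classical facts of Section \ref{sec.back}, and we prove the case of Levin's theorem that we need.

\medskip

\textbf{Remark}. Several ideas are borrowed. The averaging in the implication from (1) to (2) comes from \cite{CM1}. For polynomials that implication is due to Pakovich \cite{PakAmen}, who also starts from intersections of ideals; Lemma \ref{lm.poly} reduces it to a comparison of coefficients. The ping-pong argument is that of \cite{BHPT}, in the form given in \cite{BeaTits}, with potentials in place of heights.

Lemma \ref{lm.discrete} is a case of Levin's finiteness theorem \cite{Levin}. Rescaling symmetries at a repelling point and excluding parabolic ones by petals are methods of \cite{Levin,LP,Ye}. Lifting $\mu_R$ by a Poincar\'e function goes back to Eremenko \cite{Ere}, and our compactness step is a variant of lemma 2.3 of \cite{DFG}. The main saving comes from rescaling the elements of $E(R)$ of all degrees into one compact family. This removes both the arithmetic and the passage through finitely generated semigroups.

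\section{Some background on amenability and holomorphic dynamics}\label{sec.back}

\subsection{Amenability and growth}

A \textit{mean} on a semigroup $S$ is a positive linear functional $M$ on the bounded functions on $S$ with $M(1)=1$. We write $M_g[\varphi(g)]$ for $M(\varphi)$. The semigroup is \textit{right amenable} if some mean satisfies $M_g[\varphi(g\circ s)]=M_g[\varphi(g)]$ for all $\varphi$ and all $s\in S$. Such a mean gives mass $1$ to each left ideal $S\circ s$, so any two of these ideals meet.

The \textit{growth} of a finitely generated semigroup is that of the number of elements given by words of length at most $n$. A free subsemigroup of rank $2$ forces exponential growth.

\subsection{The measure of maximal entropy}

Convergence of holomorphic maps is always locally uniform. The pull-back of a measure $\eta$ by a non-constant holomorphic map $h$ is
$$h^*\eta(A)=\int \#\bigl(A\cap h^{-1}(y)\bigr)\,d\eta(y),$$
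where preimages are counted with multiplicity. Thus $\eta(h(A))\leq h^*\eta(A)$, with equality for univalent $h$. For constant $h$ we put $h^*\eta=0$.

If locally $\eta=\Delta u$, then $h^*\eta=\Delta(u\circ h)$. We say that $\eta$ has \textit{continuous potentials} if these functions $u$ are continuous. In that case $\eta$ has no atoms, its pull-backs have continuous potentials, and
\begin{equation}\label{eq.cont}
h_n\to h\quad\text{implies}\quad h_n^*\eta\to h^*\eta\ \text{ weakly}.
\end{equation}

For $g\in\Rat$ put $L_g^*\eta=g^*\eta/\deg g$. This is the dual of the Lyubich operator $L_g$ on $C(\Cb)$, which averages a function over the fibres of $g$. Note that $L^*_{g\circ s}=L_s^*L_g^*$.

Let $\deg R\geq 2$ and let $\mathcal{E}_R$ be the set of points with finite backward orbit. Unless $R$ is conjugate to $z^{\pm d}$, either $\mathcal{E}_R$ is empty or, after a conjugation, $\mathcal{E}_R=\{\infty\}$ and $R$ is a polynomial \cite{Milnor}. For the next theorem see \cite{FLM,Lyu,HP}.

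\begin{theorem}\label{th.measure}
The probability measure $\mu_R$ has continuous potentials, its support is the Julia set $J(R)$, and $L_R^*\mu_R=\mu_R$. If $\eta$ is a probability measure with $\eta(\mathcal{E}_R)=0$, then $(L_R^*)^n\eta\to\mu_R$. If $R$ is a polynomial of degree $D$, then $\mu_R=\frac{1}{2\pi}\Delta G$ on $\C$, where $G=\lim D^{-n}\log^+|R^n|$.
\end{theorem}

It follows that $E(R)=\{g\in\Rat: L_g^*\mu_R=\mu_R\}$.

\subsection{Periodic points and exceptional maps}

The first three facts below are in \cite{Milnor}, and the last is in \cite{Lattes}.

\begin{itemize}
\item \textit{Montel's theorem.} Let $K_1,K_2,K_3\subset\Cb$ be disjoint compact sets. A family of meromorphic functions on a domain is normal if each member omits a point of each $K_i$. This reduces to the usual statement, since the M\"obius maps sending such triples to $0,1,\infty$ form a compact set.

\item \textit{Poincar\'e functions.} Repelling periodic points are dense in the perfect set $J(R)$. If $p$ is one, of period $l$ and multiplier $\lambda$, there is a holomorphic map $\sigma:\C\to\Cb$, univalent near $0$, with $\sigma(0)=p$ and $R^l(\sigma(z))=\sigma(\lambda z)$.

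\item \textit{The flower theorem.} Let $\psi(z)=z+O(z^2)$ be a germ other than the identity. Then some punctured neighbourhood of $0$ is covered by finitely many open \textit{petals}, which can be taken arbitrarily small. Each petal is mapped into itself by one of $\psi,\psi^{-1}$, and the iterates of that map converge to $0$ on it.

\item \textit{Quotients of affine maps.} If the non-empty fibres of a Poincar\'e function of $R$ are the orbits of a discrete group of orientation-preserving Euclidean isometries, then $R$ is exceptional.
\end{itemize}

The last fact is the usual description of exceptional maps. The group is infinite, since a comparison of degrees shows that $\sigma$ is not rational. If its translations have rank two, $R^l$ is a Latt\`es map by definition. If they have rank one, $\sigma$ is $\exp$ or $\cos$ in suitable coordinates, so $R^l$ is conjugate to $z^{\pm d}$ or $\pm T_d$. Finally, a map with an exceptional iterate is exceptional, because the two maps have the same orbifold.

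\section{Proofs of theorems}

We first deduce Theorem \ref{th.main} from Theorem \ref{th.cyclic}, whose proof is independent and comes afterwards. Polynomials require one lemma.

\begin{lemma}\label{lm.poly}
Let $S$ be a semigroup of non-constant polynomials in which any two ideals $S\circ f$ and $S\circ g$ meet. If $R\in S$ has degree $D\geq2$ and is not conjugate to $z^D$, then $S\subset E(R)$.
\end{lemma}

\begin{proof}
Conjugate by a translation so that $R$ has no term of degree $D-1$. We show that any $f,g\in S$ of the same degree $d$ satisfy $|f|=|g|$.

The first step is classical \cite{Eng}. Choose $a,b\in S$ with $a\circ f=b\circ g$. They have the same degree $m$; let $a_m,b_m$ be their leading coefficients. Then
$$a_mf(z)^m-b_mg(z)^m=a_m\prod_{\alpha^m=b_m/a_m}\bigl(f(z)-\alpha g(z)\bigr)$$
has degree at most $(m-1)d$. At least $m-1$ factors have degree exactly $d$, so the remaining one is constant. Hence $f=\alpha g+\beta$ with $\alpha\neq0$.

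The same holds for the pair $R\circ f$, $R\circ g$, with constants $\alpha',\beta'$. Therefore
$$R(\alpha z+\beta)=\alpha'R(z)+\beta'.$$
The coefficient of $z^{D-1}$ gives $\beta=0$. As the pair $f,g$ was arbitrary, $\beta'=0$ too. Now $R$ has a non-zero term of some degree $j<D$, so $\alpha^j=\alpha'=\alpha^D$. Thus $|\alpha|=1$ and $|f|=|g|$.

In particular $|R^n\circ s|=|s\circ R^n|$ for all $s\in S$ and all $n$. Apply $D^{-n}\log^+$ and let $n\to\infty$. Since $\log^+|s(z)|-\deg(s)\log^+|z|$ is bounded, we get $G\circ s=\deg(s)\,G$. Taking Laplacians gives $s\in E(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Fix a non-exceptional $R\in S$ and put $\mu=\mu_R$. If $S\subset E(R')$, then $\mu_{R'}=\mu$. So (2) is equivalent to $S\subset E(R)$ for this $R$.

\medskip

(1) implies (2). Let $M$ be a right invariant mean, and define a probability measure $\eta$ by
$$\int\varphi\,d\eta=M_g\Bigl[\int L_g\varphi\,d\mu\Bigr],\qquad \varphi\in C(\Cb).$$
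Since $L_gL_s=L_{g\circ s}$, we have $L_s^*\eta=\eta$ for all $s\in S$. If $\eta(\mathcal{E}_R)=0$, then $\eta=\mu$ by Theorem \ref{th.measure}, and (2) holds.

Otherwise we may assume that $R$ is a polynomial and $\mathcal{E}_R=\{\infty\}$. The same theorem gives $\eta=t\delta_\infty+(1-t)\mu$ with $t>0$. Every point of $s^{-1}(\infty)$ is an atom of $L_s^*\eta=\eta$, so every $s\in S$ is a polynomial. Now Lemma \ref{lm.poly} applies.

\medskip

(3) implies (2). If $\eta,\eta'$ are probability measures with continuous potentials, then $\eta-\eta'=\Delta u$ for a continuous function $u$ on $\Cb$, unique up to a constant. The formula $\rho(\eta,\eta')=\max u-\min u$ defines a metric on these measures. The operator $L_g^*$ replaces $u$ by $(u\circ g)/\deg g$, so it divides all distances by exactly $\deg g$.

Suppose that $\delta=\rho(L_s^*\mu,\mu)>0$ for some $s\in S$. Let $X$ be the open ball of radius $2\delta$ about $\mu$. The maps $f=R^2$ and $g=R^2\circ s$ have degree at least $4$, and $L_f^*\mu=\mu$, $L_g^*\mu=L_s^*\mu$. Hence $L_f^*$ and $L_g^*$ send $X$ injectively into the open balls of radius $\delta/2$ about $\mu$ and $L_s^*\mu$. These are disjoint subsets of $X$.

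If two different words in $L_f^*,L_g^*$ agreed on $X$, we could cancel their common initial letters. What remains is either two maps with disjoint images, or the identity and a map that is not onto. Both are impossible, so $\langle f,g\rangle$ is free of rank $2$.

\medskip

(2) implies (1), (4) and (5). By Theorem \ref{th.cyclic}, for $1\leq x\leq y$,
\begin{equation}\label{eq.count}
\#\{g\in E(R): x\leq \deg g\leq y\}\leq \#F\cdot\bigl(1+\log_2(y/x)\bigr).
\end{equation}
Words of length at most $n$ in finitely many maps have degree at most $C^n$. So every finitely generated subsemigroup of $E(R)$ has at most linear growth. This gives (4). It also gives (5), since $E(R)$ is generated by $F$ and $R$.

For (1), consider the finite sets $S_n=\{g\in S:\deg g\leq n\}$. Their sizes tend to infinity because $R\in S$. Fix $s\in S$. The map $g\mapsto g\circ s$ is injective since $s$ is onto. By \eqref{eq.count} with $x=n$ and $y=n\deg s$, the number of elements it moves out of $S_n$ is bounded independently of $n$. Hence, for every bounded $\varphi$,
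$$\frac{1}{\#S_n}\sum_{g\in S_n}\bigl(\varphi(g\circ s)-\varphi(g)\bigr)\to0.$$
So any weak-$*$ cluster point of the averages over $S_n$ is a right invariant mean.

\medskip

Finally, each of (4) and (5) implies (3).
\end{proof}

The proof of Theorem \ref{th.cyclic} needs three lemmas on local symmetries.

\begin{definition}
A holomorphic map $\phi$ is a \textit{symmetry} of a measure $\eta$, with \textit{ratio} $c>0$, if $\phi^*\eta=c\,\eta$ on the domain of $\phi$.
\end{definition}

Let $R$ be non-exceptional and $\mu=\mu_R$. Take any repelling periodic point, with period $l$, multiplier $\lambda$ and Poincar\'e function $\sigma$. Put $D=\deg R^l$ and $\nu=\sigma^*\mu$. The measure $\nu$ on $\C$ is locally finite, has continuous potentials, and has $0$ in its support. The map $z\mapsto\lambda z$ is a symmetry of $\nu$ with ratio $D$.

Let $\Lambda$ be the closed group of those $t\in\C$ for which $z\mapsto z+t$ preserves $\nu$. Since $\lambda\Lambda=\Lambda$ and $|\lambda|>1$, this group is $\{0\}$, a real line, or $\C$.

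\begin{lemma}\label{lm.affine}
Let $\phi_n$ be symmetries of $\nu$, with ratios $c_n$, which are defined on a disc about $0$ and converge to the identity. Then, for large $n$, we have $\phi_n(z)=a_nz+b_n$, where $b_n\in\Lambda$ and $z\mapsto a_nz$ is a symmetry of $\nu$ on all of $\C$ with ratio $c_n$.
\end{lemma}

\begin{proof}
By \eqref{eq.cont}, $c_n\to1$. Subtract from $\phi_n$ a point of $\Lambda$ nearest to $\phi_n(0)$. This keeps the hypotheses, so we may assume that $\varepsilon_n=\phi_n(0)$ satisfies $\operatorname{dist}(\varepsilon_n,\Lambda)=|\varepsilon_n|$.

Suppose that $\varepsilon_n\neq0$ for infinitely many $n$. Along a subsequence, choose $k_n\to\infty$ with $\lambda^{k_n}\varepsilon_n\to b$, where $1\leq|b|\leq|\lambda|$. As $\lambda\Lambda=\Lambda$, we have $\operatorname{dist}(b,\Lambda)=|b|>0$. The maps
$$z\mapsto\lambda^{k_n}\phi_n(\lambda^{-k_n}z)$$
are symmetries with ratios $c_n$. Their derivatives $\phi_n'(\lambda^{-k_n}z)$ tend to $1$ uniformly on compact subsets of $\C$, so they converge to $z+b$. Then $b\in\Lambda$ by \eqref{eq.cont}, a contradiction.

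So for large $n$ we have $\phi_n(0)=0$ and $a_n:=\phi_n'(0)\neq0$. Fix such an $n$. As $k\to\infty$, the maps $\lambda^k\phi_n(\lambda^{-k}z)$ converge on $\C$ to $a_nz$, which is therefore a symmetry with ratio $c_n$. Thus $\psi=\phi_n/a_n$ preserves $\nu$ and is tangent to the identity. If $\psi$ were not the identity, every compact subset $K$ of a petal would satisfy $\nu(K)=\nu(\psi^{\pm j}(K))\to0$ as $j\to\infty$, since $\nu(\{0\})=0$. Then $\nu$ would vanish near $0$, which is false. Hence $\phi_n(z)=a_nz$.
\end{proof}

\begin{lemma}\label{lm.trans}
$\Lambda=\{0\}$.
\end{lemma}

\begin{proof}
Suppose not. We claim that every univalent germ $\phi$ at a point of $\Lambda$ with $\phi^*\nu=\nu$ is affine. After a translation, the point is $0$. If $\Lambda=\C$, then $\nu$ is a multiple of area, so $|\phi'|=1$ and the claim holds.

If $\Lambda$ is a line, take non-zero $t_n\to0$ in $\Lambda$. The maps $\phi^{-1}(\phi(z)+t_n)$ preserve $\nu$ and tend to the identity near $0$. By Lemma \ref{lm.affine}, for large $n$,
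$$\phi(a_nz+b_n)=\phi(z)+t_n,$$
where $z\mapsto a_nz$ preserves $\nu$ on $\C$. Therefore $a_n\Lambda=\Lambda$. Also $|a_n|=1$, as otherwise the unit disc would have the same mass as $\{0\}$. Since $a_n\to1$, eventually $a_n=1$. Then $\phi'(b_n)=\phi'(0)$ with $0\neq b_n\to0$. So $\phi'$ is constant, which proves the claim.

Let $\Gamma$ be the group of affine maps $\gamma$ with $\sigma\circ\gamma=\sigma$. It contains no contraction because $\sigma$ is not constant, and it is discrete because $\sigma$ is univalent near $0$. So it is a discrete group of Euclidean isometries, and $\C/\Gamma$ is a compact Riemann surface with at most two punctures.

The set $\sigma(\Lambda)$ is uncountable, so it contains infinitely many points which are not critical values of $\sigma$. Let $\sigma(t)$, $t\in\Lambda$, be one of them, and let $\sigma(w)=\sigma(t)$. There is a univalent germ $\gamma$ with $\gamma(t)=w$ and $\sigma\circ\gamma=\sigma$. It preserves $\nu=\sigma^*\mu$, so $\gamma\in\Gamma$ by the claim.

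Hence the map $\C/\Gamma\to\Cb$ induced by $\sigma$ takes infinitely many values exactly once. By Picard's theorem it extends over the punctures, and the extension has degree one. So the fibres of $\sigma$ are the orbits of $\Gamma$ and $R$ is exceptional, a contradiction.
\end{proof}

\begin{lemma}\label{lm.discrete}
Let $U\subset\Cb$ be a domain meeting $J(R)$. If symmetries $\phi_n:U\to\Cb$ of $\mu$ converge to the identity, then $\phi_n$ is the identity for large $n$.
\end{lemma}

\begin{proof}
Take a repelling periodic point $p\in U$, its Poincar\'e function $\sigma$, and a small disc $B$ about $0$. By Lemmas \ref{lm.affine} and \ref{lm.trans}, for large $n$ the map $\sigma^{-1}\circ\phi_n\circ\sigma$ has the form $a_nz$ on $B$. In particular $\phi_n(p)=p$ for large $n$. The same argument applies to a second repelling periodic point $q\in\sigma(B)\setminus\{p\}$, so $\phi_n(q)=q$ for large $n$. Then $a_nz$ has a non-zero fixed point, and $a_n=1$.
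\end{proof}

\begin{proof}[Proof of Theorem \ref{th.cyclic}]
Keep $l,\lambda,\sigma,D,\nu$ as above, and let
$$\mathcal{H}=\{h:\C\to\Cb\text{ holomorphic}:\ h^*\mu=c\,\nu\text{ for some }c\in[1,D]\}.$$

First, $\mathcal{H}$ is compact. Choose $\varepsilon>0$ and disjoint compact sets $K_1,K_2,K_3$ with $\mu(K_i)>\varepsilon$. Every point of $\C$ lies in an open disc $B$ with $D\nu(B)<\varepsilon$. For $h\in\mathcal{H}$ we have $\mu(h(B))<\varepsilon$, so $h|_B$ omits a point of each $K_i$. Thus $\mathcal{H}$ is normal by Montel's theorem, and it is closed by \eqref{eq.cont}.

Next, $\mathcal{H}$ is discrete, and hence finite. Let $h_n\to h$ in $\mathcal{H}$. The support of $\nu$ is uncountable, so it contains a non-critical point $z_0$ of $h$. Let $\zeta$ be the corresponding inverse branch of $h$ on a disc about $h(z_0)\in J(R)$. The maps $h_n\circ\zeta$ are symmetries of $\mu$ converging to the identity. By Lemma \ref{lm.discrete} and analytic continuation, $h_n=h$ for large $n$.

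Now, for $g\in E(R)$, define $k(g)$ by $D^{k(g)}\leq\deg g<D^{k(g)+1}$, and put
$$h_g(z)=g\bigl(\sigma(\lambda^{-k(g)}z)\bigr).$$
Then $h_g^*\mu=\deg(g)D^{-k(g)}\nu$, so $h_g\in\mathcal{H}$. Form the finite set $F$ by choosing an element of least degree in each non-empty fibre of $g\mapsto h_g$. Given $g\in E(R)$, take $f\in F$ with $h_f=h_g$, and put $j=k(g)-k(f)\geq0$. Then
$$g(\sigma(z))=f(\sigma(\lambda^jz))=f\circ R^{lj}(\sigma(z)),$$
so $g=f\circ R^{lj}$. The opposite inclusion holds because $E(R)$ is a semigroup.
\end{proof}

\textbf{Remark}. The definition of exceptional maps in \cite{CM2} does not display the sign in $\pm T_d$. The sign is needed for (5): the semigroup $\{\pm T_d:d\geq1\}$ satisfies (2), but it has elements of every prime degree and so lies in no finitely generated subsemigroup of $\Rat$.

Conditions (1)--(4) remain equivalent when $R=\pm T_D$ with $D\geq2$. Indeed, both proofs of (2) used only that $R$ is not conjugate to a power map. Conversely, $\mu_R$ is the image of the uniform measure on $[0,\pi]$ under $\cos$. So $g\in E(R)$ of degree $d$ satisfies $g(\cos\theta)=\cos(d\theta+c)$ on an interval, hence everywhere, and evenness gives $g=\pm T_d$. With two elements in each degree, finitely generated subsemigroups of $E(R)$ have polynomial growth, which gives (3) and (4). Their word balls $B_n$ satisfy $\liminf\#B_{n+1}/\#B_n=1$, so averaging over suitable balls, in place of the sets $S_n$, gives (1).

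\end{document}
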